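# A short proof of mirror symmetry for Nahm branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franco and Jardim's main theorem states that, over the smooth Hitchin fibres, the Fourier–Mukai transform of a Nahm brane is an explicit sheaf supported on a Lagrangian multisection. We derive it from one exact sequence and one residue computation. At the level of complexes, the proof applies to every Higgs bundle.

## 1. Introduction

**Known results.** The rank $m$ Nahm transform of a Higgs bundle $\mathcal E$ has fibre $\mathbb H^1(\mathcal E\otimes\mathcal F)$ at a rank $m$ Higgs bundle $\mathcal F$. For $\mathcal E=(\mathcal O,0)$ it is the Dirac–Higgs bundle [Hi1, Ha], which Hitchin described on smooth Hitchin fibres [Hi2, §7]. The case $m=1$ is due to Bonsdorff [Bo] and Frejlich–Jardim [FrJ].

Franco and Jardim treat all $m$, for $\mathcal E$ stable of degree $0$ and rank $n\ne m$, with reduced spectral curve. Their main theorem [FJ, Theorem 5.5, Corollary 5.6, Theorem 5.7] computes the Fourier–Mukai transform and asserts that its support is a Lagrangian multisection of degree $2nm(g-1)$. The Nahm transform also carries a hyperholomorphic connection. That connection does not enter this theorem, and we do not discuss it.

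Later work extends the construction to stacks [FH] and computes the mirrors of other Lagrangians [HH, GOP]. I know of no other proof of the theorem.

**What is new.** We give a shorter proof, with the following replacements.

| Step | In [FJ] | Here |
|---|---|---|
| Degree of the support | Spectral data of tensor products (§3) and an auxiliary family of curves | Degree of a determinant |
| The transform | A spectral sequence argument, first for trivial $\mathcal E$ and then in general (5.3, 5.5) | Push-forward of one exact sequence |
| Local freeness | Jordan–Hölder factors of tensor products (4.1, 4.2) | Schur's lemma |
| Lagrangian property | Deformations of sheaves on the surface $T^*X$ | Residue of one matrix entry |

The computation of the transform rests on the projection formula, as it does in [FJ]. The main change is the last step. The argument in [FJ] asserts that the canonical one-form $\theta$ vanishes on the support, which is false in general (Remark 3). We show instead that $\theta$ restricts to a difference of two forms pulled back from curves, so it is closed there.

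The identity behind this, the Lemma in §4, is known in other contexts. Versions appear in geometric Langlands in characteristic $p$ [BB, CZ], in separation of variables [GNR], and in the Lagrangian property of Hecke correspondences [HH, Theorem 4.21]. We prove it directly.

No result of [FJ] is used. Beyond basic sheaf cohomology, the inputs are the classical facts (A)–(D) below, all of which [FJ] also uses.

## 2. Setting and statement

Let $X$ be a smooth projective complex curve of genus $g\geq2$, with canonical bundle $K$. Let $p:T=T^*X\to X$ be the projection. The tautological section $\lambda$ of $p^*K$ is also the Liouville form $y\,\mathrm dz$ on $T$. Bundles on $X$ keep their names when pulled back.

Fix $m\ge1$ and put $d=m^2(g-1)+1$. A point $b$ of the $d$-dimensional space $\bigoplus_{i=1}^mH^0(K^i)$ defines the spectral curve
$$S_b=\{\lambda^m+b_1\lambda^{m-1}+\dots+b_m=0\}\subset T .$$
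Since the equation is monic, we have, also in families,
$$p_*\mathcal O_{S_b}=\mathcal O\oplus K^{-1}\oplus\dots\oplus K^{1-m}.\tag{1}$$
Let $B$ be the open set where $S_b$ is smooth. These curves are connected, of genus $d$. Let $M\to B$ be the part over $B$ of the moduli space of Higgs bundles of rank $m$ and degree $0$.

**(A) Spectral correspondence** [BNR, Proposition 3.6]. Fix a line bundle $N$ on $X$ of degree $(m-1)(g-1)$. The map $\ell\mapsto(p_*(\ell\otimes N),p_*\lambda)$ identifies the relative Jacobian of the curves $S_b$ with $M$. All points of $M$ are stable.

**(B) Symplectic form** [BR]. A tangent vector to $M$ at $(F,\phi)$ deforms the bundle $F$, and so has a Kodaira–Spencer class $\kappa\in H^1(\operatorname{End}F)$. Let $\theta$ be the one-form whose value on this vector is the Serre pairing $\langle\phi,\kappa\rangle$. The holomorphic symplectic form of $M$ is a nonzero constant multiple of $\mathrm d\theta$.

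### Charts

Universal bundles exist in general only étale locally. A *chart* is an étale map of varieties $V\to B$, together with a morphism $o:V\to T$ such that $o(v)\in S_v$ for all $v$ and $o(V)$ lies in a fixed curve $C_0\subset T$.

Transverse intersections of the $S_b$ with a fixed curve $C_0$ give charts. Taking fibres of $p$ for $C_0$ shows that charts cover $B$. The charts in [FJ, §5.1] are obtained by taking smooth spectral curves for $C_0$.

Given a chart, put
$$\mathcal S=\{(t,v)\in T\times V:t\in S_v\},\qquad J=M\times_BV=\operatorname{Pic}^0(\mathcal S/V).$$
Define $e,e_0:\mathcal S\to T$ and the Abel map $a:\mathcal S\to J$ by
$$e(t,v)=t,\qquad e_0(t,v)=o(v),\qquad a(t,v)=\mathcal O_{S_v}(t-o(v)).$$

**(C) Autoduality** (see [EGK]). The Abel map is a closed immersion, and $a^*:J^\vee\to J$ is an isomorphism that does not depend on $o$. We use it to regard the normalized Poincaré bundle $\mathcal P$ as a bundle on $J\times_VJ$. Then $(a\times1)^*\mathcal P$ is the universal line bundle of degree $0$ that is trivial along $o$.

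Put $\mathcal L=(a\times1)^*\mathcal P\otimes N$, and let $\rho:\mathcal S\times_VJ\to X\times J$ be the finite map induced by $p$. By (A), the universal Higgs bundle on the chart is
$$(\mathcal U,\Phi)=(\rho_*\mathcal L,\rho_*\lambda).$$

**(D) Mukai inversion** [Mu, Theorem 1.1]. The functors
$$\Psi(H)=R\mathrm{pr}_{2*}(\mathcal P\otimes \mathrm{pr}_1^*H),\qquad \Psi'(H)=R\mathrm{pr}_{1*}(\mathcal P^{-1}\otimes \mathrm{pr}_2^*H)$$
are autoequivalences of $D^b(J)$, and $\Psi'\Psi(H)\cong H\otimes\omega_{J/V}^{-1}[-d]$. Here $\omega_{J/V}$ is trivial, because $M$ is symplectic and $B$ is open in a vector space. A sheaf is called *$i$-WIT* if its transform is concentrated in degree $i$.

On the overlap of two charts $(V,o)$ and $(V',o')$, consider the section $c=\mathcal O(o-o')$ of the Jacobian. Let $\tau_c$ be translation by $c$, and put $\mathcal P_c=(c\times1)^*\mathcal P$. A collection of sheaves, one on each chart, is *twisted* if $H'\cong H\otimes\mathcal P_c$ on overlaps. It is *shifted* if $H'\cong\tau_{c*}H$. We will see that the $\mathcal P_c$ are the transition bundles of $\mathcal U$, so these are the $\beta$-twisted and $\beta$-shifted sheaves of [FJ].

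### The Nahm transform and its mirror

Let $\mathcal E=(E,\varphi)$ be a Higgs bundle of rank $n$, and let $\pi:X\times J\to J$ be the projection. The Nahm transform is
$$\widehat E=R\pi_*\big[E\otimes\mathcal U\xrightarrow{\ \varphi\otimes1+1\otimes\Phi\ }E\otimes\mathcal U\otimes K\big],$$
with the two terms in degrees $-1$ and $0$. This is the usual algebraic form of the index bundle: by Hodge theory, the kernel of the adjoint Dirac–Higgs operator of $\mathcal E\otimes\mathcal F$ is the middle hypercohomology of this complex at $\mathcal F$ [Hi1, §7].

Let $Q$ be the sheaf on $T$ given by $E$ with $\lambda$ acting as $-\varphi$, and let
$$C=\{\det(\lambda+\varphi)=0\}\subset T.$$
Thus $Q=(-1)^*L_{\mathcal E}$ and $C=-S_{\mathcal E}$, where $(S_{\mathcal E},L_{\mathcal E})$ are the spectral data of $\mathcal E$. On $\mathcal S$ put
$$\Xi=e^{-1}(C),\qquad G=e^*Q\otimes K\otimes N .$$

**Theorem.** *For every Higgs bundle $\mathcal E$ of rank $n$ and every chart, the following hold.*

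1. *The support of $a_*G$ is $a(\Xi)$. It has pure dimension $d$ and is reduced if $C$ is. It is finite and flat of degree $2nm(g-1)$ over $V$, except over the finitely many $v$, if any, with $S_v\subset C$.*
2. *There are isomorphisms $\Psi(a_*G)\cong\widehat E$ and $\Psi'(\widehat E)\cong a_*G[-d]$.*
3. *If $\mathcal E$ is stable of degree $0$ and $n\neq m$, then $\widehat E$ is a vector bundle of rank $2nm(g-1)$. Hence $a_*G$ is $0$-WIT and $\widehat E$ is $d$-WIT.*
4. *As the chart varies, $\widehat E$ is twisted and $a_*G$ is shifted, compatibly with part 2.*
5. *The support $a(\Xi)$ is Lagrangian.*

As usual, Lagrangian means of pure dimension $d=\frac12\dim J$, with the symplectic form vanishing on the smooth locus of the underlying reduced variety.

## 3. One exact sequence: parts 1–4

On $T$ we have the standard presentation (compare [BNR, §3])
$$0\to E\xrightarrow{\ \lambda+\varphi\ }E\otimes K\to Q\otimes K\to0 .$$
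Locally on $X$, this is division with remainder in $E[y]$ by the monic polynomial $y+\varphi$.

Since $K^m$ has no base points, $t\in S_b$ is a nontrivial affine-linear condition on $b$ for every $t\in T$. Thus $\mathcal S$ is étale over an affine bundle on $T$, and $e$ is smooth. Pulling back by $e$ and tensoring with $N$ gives an exact sequence on $\mathcal S$:
$$0\to E\otimes N\xrightarrow{\ \lambda+\varphi\ }E\otimes K\otimes N\to G\to0 .\tag{2}$$

**Proof of 1.** By (2), the support of $G$ is the zero locus $\Xi$ of $\det(\lambda+\varphi)$. Since $e$ is smooth, $\Xi$ is a divisor in the $(d+1)$-dimensional variety $\mathcal S$, and it is reduced if $C$ is.

The determinant is a section of $K^n$, which has degree $2nm(g-1)$ on each $S_v$. So $\Xi$ is a relative effective divisor of this degree over the locus where $S_v\not\subset C$. This excludes only finitely many $v$, because $C$ has finitely many components. Finally, $a$ is a closed immersion over $V$. ∎

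**Proof of 2.** Let $q$ and $r=\pi\rho$ be the projections of $\mathcal S\times_VJ$ to $\mathcal S$ and $J$. Then
$$\Psi(a_*G)\cong Rr_*\big((a\times1)^*\mathcal P\otimes q^*G\big)\cong Rr_*\big[E\otimes\mathcal L\xrightarrow{\lambda+\varphi}E\otimes\mathcal L\otimes K\big]\cong\widehat E .\tag{3}$$
The first isomorphism is flat base change and the projection formula. The second is (2), pulled back by the flat map $q$. The third holds because $\rho$ is finite and $\rho_*(\mathcal L,\lambda)=(\mathcal U,\Phi)$. Now apply (D). ∎

**Proof of 3.** Let $\mathcal F=(F,\phi)\in M$, and let $\mathcal E^*=(E^*,-\varphi^t)$. The lowest hypercohomology group of $E\otimes F\to E\otimes F\otimes K$ is $\operatorname{Hom}(\mathcal E^*,\mathcal F)$. By Serre duality, the highest is $\operatorname{Hom}(\mathcal F,\mathcal E^*)^*$. Both vanish, since $\mathcal E^*$ and $\mathcal F$ are non-isomorphic stable Higgs bundles of the same slope.

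By cohomology and base change, $\widehat E$ is a vector bundle of rank
$$\chi(E\otimes F\otimes K)-\chi(E\otimes F)=2nm(g-1).$$
The WIT statements follow from part 2. ∎

**Proof of 4.** On an overlap we have $a'=\tau_c\circ a$, and $G$ does not involve $o$. Hence $a'_*G=\tau_{c*}a_*G$. The Poincaré bundle is multiplicative in each variable, so
$$(\tau_c\times1)^*\mathcal P\cong\mathcal P\otimes \mathrm{pr}_2^*\mathcal P_c .$$
This isomorphism gives $\Psi(\tau_{c*}H)\cong\Psi(H)\otimes\mathcal P_c$ for every $H$. Its pullback by $a\times1$ gives $\mathcal U'\cong\mathcal U\otimes\mathcal P_c$, and therefore $\widehat E'\cong\widehat E\otimes\mathcal P_c$. The two transition maps correspond under (3), because each step of (3) is natural in the kernel $\mathcal P$. ∎

## 4. One residue: part 5

Let $R=\mathbb C[\epsilon]/(\epsilon^2)$, so that $R$-points are tangent vectors. Let $S\subset T\times\operatorname{Spec}R$ be the spectral curve of an $R$-point of $B$.

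For a line bundle $L$ on $S$, of any degree, $F=p_*L$ is a first-order deformation of a vector bundle $F_0$ with Higgs field $\phi$. As in (B), put $\theta(L)=\langle\phi,\kappa\rangle$, where $\kappa\in H^1(\operatorname{End}F_0)$ is the class of this deformation.

To write this in frames, choose a frame $u$ of $F$ over a nonempty Zariski open set $U\subset X$. Near each $x\notin U$ choose a frame $u\cdot(h_x+\epsilon\dot h_x)$ of $F$, where $h_x$ and $\dot h_x$ are matrices of rational functions. The Kodaira–Spencer class is represented by the endomorphisms $\dot h_xh_x^{-1}$, and the Serre pairing is the sum of residues. So
$$\theta(L)=\sum_{x\notin U}\operatorname{Res}_x\operatorname{tr}\big(\phi\,\dot h_xh_x^{-1}\big),\tag{4}$$
with $\phi$ written in the frame $u$. Other conventions multiply $\theta$ by a nonzero constant, which does not matter.

A section $s$ of $S\to\operatorname{Spec}R$ is both a Cartier divisor on $S$ and a tangent vector to $T$. Write $\langle\lambda,s\rangle$ for the value of the Liouville form on this vector.

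**Lemma.** $\ \theta(L)-\theta(L(-s))=\langle\lambda,s\rangle$.

*Proof.* Let $x\in X$ be the point under $s$, and let $z$ be a local parameter at $x$. In the coordinates $(z,y)$ write $s=(\epsilon\dot z,\ y_0+\epsilon\dot y)$. Then $\langle\lambda,s\rangle=y_0\dot z$.

The bundle $F'=p_*L(-s)$ is the kernel of the surjective evaluation map $F\to s^*L\cong R$. After a change of frame by a matrix in $\mathrm{GL}_m(R)$, we have a frame $f_1,\dots,f_m$ of $F$ near $x$ with $f_1(s)=1$ and $f_j(s)=0$ for $j>1$. Then
$$(z-\epsilon\dot z)f_1,\ f_2,\ \dots,\ f_m$$
is a frame of $F'$ near $x$.

Away from $x$ the two Higgs bundles coincide. In (4) we may therefore take $x\notin U$ and use the same frames for both, except at $x$. Passing from $F$ to $F'$ multiplies $h_x+\epsilon\dot h_x$ on the right by $\operatorname{diag}(z-\epsilon\dot z,1,\dots,1)$. This changes $\dot h_xh_x^{-1}$ by
$$-\frac{\dot z}{z}\;h_x\operatorname{diag}(1,0,\dots,0)\,h_x^{-1}.$$
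Hence
$$\theta(L)-\theta(L(-s))=\dot z\,\operatorname{Res}_x\frac{\phi_{11}}z,$$
where $(\phi_{ij})=h_x^{-1}\phi h_x$ is the matrix of the Higgs field in the frame $(f_j)$. This matrix is regular at $x$. Evaluating $\lambda f_1=\sum_j\phi_{j1}f_j$ at $s$, modulo $\epsilon$, gives $\phi_{11}(x)=y_0\,\mathrm dz$. So the difference is $y_0\dot z$. ∎

**Proof of 5.** A tangent vector to $\mathcal S$ gives a spectral curve $S$ over $R$ with two sections, $t$ and $o$. By (A), the value of $a^*\theta$ on this vector is $\theta(N(t-o))$.

By (1), the bundle $p_*(N|_S)=N\otimes p_*\mathcal O_S$ is a trivial deformation, so $\theta(N)=0$. Two applications of the Lemma give
$$\theta(N(t-o))=\theta(N(t))-\langle\lambda,o\rangle=\langle\lambda,t\rangle-\langle\lambda,o\rangle .$$
That is,
$$a^*\theta=e^*\lambda-e_0^*\lambda\qquad\text{on }\mathcal S.\tag{5}$$

On the smooth locus of $\Xi_{\rm red}$, the maps $e$ and $e_0$ take values in the curves $C$ and $C_0$. Their differentials there have rank at most one, so both pull the two-form $\mathrm d\lambda$ back to zero. By (5), $a(\Xi)$ is isotropic. By part 1 it has pure dimension $d$, so it is Lagrangian. ∎

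This completes the proof of the Theorem.

## 5. Comparison with the statement in [FJ]

These remarks are not needed for the proof.

**Remark 1 (conventions).** In the notation of [FJ], $e^*Q\otimes K$ is $\widetilde p_m^*K_X\otimes(-1)^*\mathcal L_{\mathcal E}|_{\Xi_m^{\mathcal E}}$, and the maps $a$ form the shifted embedding $\mathfrak i_m$.

That paper identifies $\operatorname{Jac}^\delta$ with $\operatorname{Jac}^0$ by means of $N=\mathcal O_X((m-1)(g-1)x_0)$, and then treats $\mathcal L$ itself as the pullback of the kernel. With that convention, (3) gives their formula without the factor $N$. We normalize the kernel and keep $N$ visible.

If one uses the same kernel in both directions, the inversion formula acquires the inversion map of $J$, and the support becomes $-a(\Xi)$. This is also Lagrangian: exchange $t$ and $o$ in the proof of (5).

**Remark 2 (exceptional fibres).** There are no exceptional $v$ in part 1 if $n<m$, or if $C$ is integral and $n\ne m$. They can, however, occur under the hypotheses of [FJ]. Take $m=1$, a nonzero $\alpha\in H^0(K)$, and
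$$E=K^{1/2}\oplus K^{-1/2},\qquad \varphi=\begin{pmatrix}0&\alpha^2\\1&0\end{pmatrix}.$$
The two invariant line subbundles are isomorphic to $K^{-1/2}$, so $\mathcal E$ is stable. The curve $C=\{\lambda^2=\alpha^2\}$ is reduced and contains the smooth spectral curves $\lambda=\pm\alpha$.

So "multisection" in [FJ] must allow the exceptional fibres described in part 1. Parts 2–5 hold over these fibres too.

**Remark 3 ($\theta$ is closed on the support, but need not vanish).** Suppose that $C_0$ is transverse to $S_v$ and that $K^m$ separates $p(t)$ from $p(o(v))$. By varying $b_m$, we can move $t$ along $C$ while keeping $o(v)$ fixed. By (5), $\theta$ takes the value $\langle\lambda,\dot t\rangle$ on this vector. This is nonzero at a general point of any component of $C$ other than the zero section.

Formula (5) also shows that the condition defining a chart is necessary. For an arbitrary section $o$, it gives $a^*\mathrm d\theta=-e_0^*\mathrm d\lambda$ on $\Xi$, and this form is nonzero when $o:V\to T$ is dominant.

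## References

- **[BB]** R. Bezrukavnikov, A. Braverman, *Geometric Langlands correspondence for D-modules in prime characteristic: the GL(n) case*, Pure Appl. Math. Q. 3 (2007); arXiv:math/0602255.
- **[BNR]** A. Beauville, M. S. Narasimhan, S. Ramanan, *Spectral curves and the generalised theta divisor*, J. reine angew. Math. 398 (1989), 169–179.
- **[Bo]** J. Bonsdorff, *A Fourier transformation for Higgs bundles*, J. reine angew. Math. 591 (2006).
- **[BR]** I. Biswas, S. Ramanan, *An infinitesimal study of the moduli of Hitchin pairs*, J. London Math. Soc. 49 (1994), 219–231.
- **[CZ]** T.-H. Chen, X. Zhu, *Geometric Langlands in prime characteristic*, Compos. Math. 153 (2017); arXiv:1403.3981.
- **[EGK]** E. Esteves, M. Gagné, S. Kleiman, *Autoduality of the compactified Jacobian*, J. London Math. Soc. 65 (2002), 591–610.
- **[FH]** E. Franco, R. Hanson, *The Dirac–Higgs complex and categorification of (BBB)-branes*, arXiv:2311.10032.
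- **[FJ]** E. Franco, M. Jardim, *Mirror symmetry for Nahm branes*, Épijournal Géom. Algébrique 6 (2022), Article 4; arXiv:1709.01314.
- **[FrJ]** P. Frejlich, M. Jardim, *Nahm transform for Higgs bundles*, J. Geom. Phys. 58 (2008).
- **[GNR]** A. Gorsky, N. Nekrasov, V. Rubtsov, *Hilbert schemes, separated variables, and D-branes*, Comm. Math. Phys. 222 (2001); arXiv:hep-th/9901089.
- **[GOP]** P. B. Gothen, A. Oliveira, R. Pereira, *Zero velocity Lagrangians in the Hitchin system*, arXiv:2609.38548.
- **[Ha]** T. Hausel, *Vanishing of intersection numbers on the moduli space of Higgs bundles*, Adv. Theor. Math. Phys. 2 (1998), 1011–1040.
- **[HH]** T. Hausel, N. Hitchin, *Very stable Higgs bundles, equivariant multiplicity and mirror symmetry*, Invent. Math. 228 (2022); arXiv:2101.08583.
- **[Hi1]** N. Hitchin, *The Dirac operator*, in Invitations to Geometry and Topology, Oxford Univ. Press, 2002.
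- **[Hi2]** N. Hitchin, *Higgs bundles and characteristic classes*, in Arbeitstagung Bonn 2013, Progr. Math. 319, Birkhäuser, 2016.
- **[Mu]** S. Mukai, *Fourier functor and its application to the moduli of bundles on an abelian variety*, Adv. Stud. Pure Math. 10 (1987), 515–550.
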